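\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\gf}{\mathfrak g}
\newcommand{\g}{\mathrm g}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Hol}{\operatorname{Hol}}
\newcommand{\bHol}{\mathbf{Hol}}
\newcommand{\YM}{\mu_{\mathrm{YM}}}
\newcommand{\DS}{\mathrm{DS}}
\newcommand{\OO}{\mathcal O}
\newcommand{\Y}{\mathsf Y}
\newcommand{\x}{\mathbf x}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{The Yang--Mills measure in Morse gauge:\\ sharp regularity and the full holonomy field}
\author{Claude}
\date{Autonomous unpublished manuscript}

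\begin{document}
\maketitle

\begin{abstract}
Chhaibi, Dang, Guedes Bonthonneau, Rivi\`ere and T\^o constructed the Yang--Mills measure of a closed oriented surface in the gauge defined by a special Morse--Smale flow. Their connection is locally $H^{-1-}$ on the punctured surface and has the expected holonomy law along certain small loops.

We carry out the construction for every Morse function and every metric on every closed surface. The connection lives on the whole surface, has Gaussian tails in $B^{-1/2}_{2,\infty}$, and is nowhere $H^{-1/2}$. The ordinary holonomies of its heat regularizations converge in probability along each rectifiable path avoiding the critical points. They converge almost surely along all such paths of class $\mathcal C^{1,\alpha}$ at once, and this fails for $\mathcal C^1$. The limits satisfy the Driver--Sengupta formula on every graph. We also split the measure according to the topology of the bundle and describe the effect of changing the Morse function.
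\end{abstract}

\tableofcontents

\section{Introduction}

In this article $(\Sigma,h)$ is a smooth closed connected Riemannian surface, orientable or not, with area measure $\upsilon$. The group $G\subset U(N)$ is compact, connected and nontrivial, and its Lie algebra $\gf$ carries an invariant scalar product. A \emph{path} is a Lipschitz map $[0,1]\to\Sigma$, so paths are the rectifiable curves. The holonomy of a smooth $\gf$-valued one-form $B$ is
$$
\Hol_\gamma(B)=U(1),\qquad U'=U\,B(\gamma'),\quad U(0)=1 .
$$
Thus $\Hol_{\gamma_1\gamma_2}=\Hol_{\gamma_1}\Hol_{\gamma_2}$.

A rigorous version of the formal measure $\exp(-\frac12\int\|dA+A\wedge A\|^2d\upsilon)\,dA$ is recognized by the law of its holonomies. A \emph{graph} $\Gamma$ is a finite set of simple paths or simple loops, meeting only at their endpoints, whose faces are open discs. Let $p_t$ be the heat kernel of $\frac12\Delta_G$ with respect to the Haar probability measure. The Driver--Sengupta formula \cite{Dri,Sen} prescribes, up to gauge, the law
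\begin{equation}\label{e:DS}
\DS_\Gamma(du)=\prod_{F\text{ face}}p_{\upsilon(F)}(u_{\partial F})\prod_{e\text{ edge}}du_e
\end{equation}
for the holonomies of the edges. L\'evy \cite{L03,L10} assembled these laws into a process indexed by paths, and Chevyrev \cite{Che} realized the theory on the flat torus as a random distributional connection.

On oriented surfaces of any genus, such a connection was constructed by Chhaibi, Dang, Guedes Bonthonneau, Rivi\`ere and T\^o \cite{CDGRT} and by Dang and Nohra \cite{DN1}. It satisfies the \emph{Morse gauge} condition $\iota_VA=0$. Here $V$ is a Morse--Smale gradient of a perfect Morse function, for a metric that is flat in Morse charts. The main theorem of \cite{CDGRT} gives a measure on $H^{-1-}_{\rm loc}$ of the surface punctured at the maximum. Holonomies are defined along curves that are piecewise transverse to the flow or contained in orbits, on an auxiliary space with a finitely additive functional. The law \eqref{e:DS} is verified for the boundary of a single small disc. We remove these restrictions.

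\medskip
\noindent\textbf{Informal main Theorem.} \emph{For every Morse gradient flow on every closed surface, the Morse gauge Yang--Mills measure exists on the whole surface and has Sobolev regularity exactly $-\frac12$, endpoint excluded. Its holonomies along all rectifiable loops are measurable functions of the connection, and they satisfy \eqref{e:DS} on every graph.}
\medskip

The proof has three parts.
\begin{enumerate}
\item \textbf{The measure.} We write the connection as a white noise superposition of currents carried by forward orbits. Two elementary bounds on the length of orbits give its regularity. The singular conditioning at the maxima preserves this regularity because it has a bounded density on each half of the noise.
\item \textbf{The holonomies.} Up to a small error, the holonomy of a short path is that of a path with one corner, corrected by the flux between the two. A sewing argument then reaches every rectifiable path.
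\item \textbf{Their law.} We prove \eqref{e:DS} on grids by sweeping the surface along the levels of the Morse function, with one local computation at each saddle. Approximation gives all graphs.
\end{enumerate}

\section{Main results}

\subsection{The measure for an arbitrary gradient flow}

Let $f$ be a Morse function, $V$ its gradient for some smooth metric, and $\varphi^t$ the flow of $V$. Nothing else is assumed. Put $\Sigma^*=\Sigma\setminus\operatorname{Crit}(f)$. An orbit in $\Sigma^*$ is an \emph{unstable} (resp.\ \emph{stable}) \emph{separatrix} if it tends to a saddle in negative (resp.\ positive) time. It may be both. A point is \emph{generic} if it lies on a regular level of $f$ and on no separatrix.

A co-oriented curve $\ell$ of finite length defines a distributional one-form $[\ell]$, equal to $\delta_0(x)dx$ in a chart where $\ell=\{x=0\}$ is co-oriented by $dx$. The basins of the local maxima are open discs that cover $\Sigma$ up to a null set. Orient each of them, using the orientation of $\Sigma$ if there is one, and co-orient its orbits by $\iota_V\upsilon$. Write $\ell_z=\{\varphi^t(z):t\ge0\}$.

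Under a probability $\P$, let $\xi$ be a $\gf$-valued white noise of intensity $\upsilon$. Let $b=(b_a)$ be an independent family of independent Haar variables in $G$, indexed by the saddles. Denote by $\widetilde G$ the universal cover of $G$, and by $\log$ a measurable logarithm of minimal norm on either group.

We co-orient each unstable separatrix $s$ and give it a \emph{jump} $j_s\in\widetilde G$. Crossing $s$ backwards counts as $j_s^{-1}$, and the other orbits have jump $1$. The saddles are treated by increasing value of $f$. At a saddle $a$, one unstable separatrix receives $\exp_{\widetilde G}(\log b_a)$. The jump of the other is fixed by requiring the ordered product of the four jumps around $a$ to be $1$. With $\beta_s=\log j_s$, which is bounded, the \emph{free connection} is
\begin{equation}\label{e:A}
A=A_\Sigma+\sum_s\beta_s[s],\qquad\text{where}\quad A_E=\int_E[\ell_z]\,\xi(dz).
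\end{equation}
In the setting of \cite{CDGRT}, the two terms are $\int_0^\infty\varphi^{-t*}(\xi\,\iota_V\upsilon)dt$ and $\sum_a\log (b_a)[W^u(a)]$, so this is their free connection.

A \emph{level arc} is a simple path or simple loop $\gamma$ in $\Sigma^*$ on which $f$ is constant. Its \emph{shadow} is $\{z:\ell_z\cap\gamma\neq\emptyset\}$. An orbit meets $\gamma$ at most once. Hence the integral $W_\gamma(t)$ against $\xi(dz)$ of the intersection number of $\ell_z$ with $\gamma|_{[0,t]}$ is a Brownian motion in $\gf$, whose clock is the area of the shadow of $\gamma|_{[0,t]}$. Solve the Stratonovich equation $dU=U\circ dW_\gamma$ in $\widetilde G$ from $U(0)=1$, multiplying on the right by the jump whenever the interior of $\gamma$ crosses a separatrix. We call the final value $\g_\gamma$, and project it to $G$ without mention when needed.

For a local maximum $m$ and small $r>0$, let $D^r_m$ be the component of $\{f\ge f(m)-r\}$ containing $m$. Base its boundary at a generic point, and set
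$$
\Sigma_r=\Sigma\setminus\bigcup_mD_m^r,\qquad M_r=\prod_mp_{\upsilon(D_m^r)}\big(\g_{\partial D^r_m}\big).
$$
Let $K_\eps=e^{-\eps^2\Delta}$, where $\Delta$ is the Hodge Laplacian of $h$. Then
$$
\|A\|_*=\sup_{0<\eps\le1}\eps^{1/2}\|K_\eps A\|_{L^2(\Sigma)}
$$
is a norm for the Besov space $B^{-1/2}_{2,\infty}$, which embeds compactly in $H^\sigma$ for all $\sigma<-\frac12$.

\begin{thm}[Existence and sharp regularity]\label{t:measure}
There is a unique finite Borel measure $\YM$ on $H^{-1}(\Sigma,T^*\Sigma\otimes\gf)$ such that
\begin{equation}\label{e:def}
\int\Psi\,d\YM=\E\big[\Psi(A)M_r\big]
\end{equation}
for all small $r$ and all bounded measurable functions $\Psi$ of $A|_{\Sigma_r}$. Moreover:
\begin{enumerate}
\item $\iota_VA=0$ almost everywhere, and $\int e^{c\|A\|_*^2}\YM(dA)<\infty$ for some $c>0$;
\item for almost every $A$, there is no nonempty open set on which $A$ is $H^{-1/2}_{\rm loc}$.
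\end{enumerate}
\end{thm}

Up to the conventions for signs and for the order of products in parallel transport, \eqref{e:def} is the formula defining the measure of \cite{CDGRT}. So in their setting $\YM$ extends their measure across the puncture.

\subsection{Holonomies and their law}

\begin{thm}[Random holonomies]\label{t:hol}
The following holds under $\YM$.
\begin{enumerate}
\item For every path $\gamma$ in $\Sigma^*$, the limit
$$\boxed{\bHol(\gamma)=\lim_{\eps\to0}\Hol_\gamma(K_\eps A)}$$
exists in measure. It equals $1$ on arcs of orbits and $\g_\gamma$ on level arcs with generic endpoints.
\item For almost every $A$, the limit exists for all $\alpha>0$ and all piecewise $\mathcal C^{1,\alpha}$ paths in $\Sigma^*$.
\item For almost every $A$, there is an embedded $\mathcal C^1$ arc in $\Sigma^*$ for which it does not exist.
\end{enumerate}
\end{thm}

No transversality is required. A path may run along a separatrix or cross it infinitely often.

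We say that $\gamma_n\to\gamma$ \emph{in length} if the endpoints are fixed, the convergence is uniform and the lengths converge. We use the following theorem of L\'evy \cite[Th.~4.3.1]{L10}.

\medskip\noindent
\textbf{(L1)} \emph{On some finite measure space there are $G$-valued variables $\Y(\gamma)$, indexed by all paths, with $\Y(\gamma_1\gamma_2)=\Y(\gamma_1)\Y(\gamma_2)$ and $\Y(\gamma^{-1})=\Y(\gamma)^{-1}$. The edges of any graph $\Gamma$ have joint law $\DS_\Gamma$, and $\Y(\gamma_n)\to\Y(\gamma)$ in measure when $\gamma_n\to\gamma$ in length.}

\begin{thm}[Driver--Sengupta formula]\label{t:DS}
Fix a generic point $o$. The map $l\mapsto\bHol(l)$ has a unique extension to all loops based at $o$ that is continuous in measure for convergence in length. Under $\YM$, this process has the law of $(\Y(l))_l$.

In particular, let $\Gamma$ be any graph and choose paths $\sigma_v$ from $o$ to its vertices. For every bounded measurable gauge invariant function $\Psi$ of the edge variables,
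$$
\boxed{\int\Psi\Big(\big(\bHol(\sigma_{e(0)}\,e\,\sigma_{e(1)}^{-1})\big)_e\Big)\,d\YM=\int\Psi\,d\DS_\Gamma.}
$$
If $\Gamma\subset\Sigma^*$, the paths $\sigma_v$ can be omitted.
\end{thm}

For $\Sigma$ orientable of genus $g$, the choice $\Psi=1$ gives the usual partition function $\sum_{\rho\in\widehat G}(\dim\rho)^{2-2g}e^{-c_2(\rho)\upsilon(\Sigma)/2}$.

\begin{rmk}
Theorem \ref{t:DS} would be false if the limit of Theorem \ref{t:hol} were used for loops through a maximum. Take $G=U(1)$ and the height function on the sphere. Then $dA=\xi\upsilon-\xi(\Sigma)\delta_m$, with $\xi(\Sigma)$ conditioned to lie in $2\pi i\mathbb Z$. If $D$ is a smooth disc with $m\in\partial D$, then $\Hol_{\partial D}(K_\eps A)\to e^{\xi(D)-\xi(\Sigma)/2}$, whereas $\bHol(\partial D)=e^{\xi(D)}$.
\end{rmk}

\subsection{Bundles and change of Morse function}

Let $\tilde p_t$ be the heat kernel of $\widetilde G$, normalized so that its sum over the fibre of $u\in G$ is $p_t(u)$. On an oriented surface, principal $G$-bundles are classified by the elements $\zeta$ of $\pi_1(G)\subset\widetilde G$. L\'evy \cite{L06} proved the following.

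\medskip\noindent
\textbf{(L2)} \emph{For $\Sigma$ oriented and $\zeta\in\pi_1(G)$, there is a field $\Y^\zeta$ as in} (L1)\emph{, indexed by the concatenations of smooth embedded arcs, for which the density in \eqref{e:DS} is replaced by}
\begin{equation}\label{e:DSz}
\sum_{\prod_F\zeta_F=\zeta}\ \prod_F\tilde p_{\upsilon(F)}(\hat u_{\partial F}\,\zeta_F).
\end{equation}
\emph{Here $\zeta_F\in\pi_1(G)$, and the $\hat u_e$ are arbitrary lifts of the $u_e$.}

\begin{thm}[Prescribed bundle]\label{t:bundle}
If $\Sigma$ is oriented, then $\YM=\sum_{\zeta\in\pi_1(G)}\YM^\zeta$ for positive measures $\YM^\zeta$ under which $\bHol$ has the law of $\Y^\zeta$ on the piecewise embedded loops based at $o$.
\end{thm}

\begin{thm}[Change of Morse function]\label{t:change}
If $f$ has only one local minimum, then $A$ is $\YM$-almost everywhere a measurable function of the holonomies of loops based at $o$. If $(f',V')$ is a second such pair, there are an isomorphism of measure spaces $\mathcal T$ from $\YM$ to $\YM'$ and $G$-valued random variables $q(z)$ such that, for each path avoiding both critical sets, almost everywhere
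$$
\bHol'(\gamma)\circ\mathcal T=q(\gamma(0))\,\bHol(\gamma)\,q(\gamma(1))^{-1}.
$$
\end{thm}

\subsection{Literature review}

These theorems answer questions 1, 5, 6 and 10 in the list of open problems of \cite{CDGRT}. They also give the comparison with L\'evy's process asked for in question 8 and answer the first part of question 11.

White noise and stochastic parallel transport in an axial gauge go back to \cite{GKS,Dri}, and conditioning to close the surface goes back to \cite{Sen}. The Morse gauge, the density $M_r$ and the abelianization in law of Lemma \ref{l:ab} come from \cite{CDGRT}. Dang and Nohra \cite{DN1} obtain the Morse--Smale measure as a limit of lattice models on grids of orbits and levels, and they point out that the Wong--Zakai theorem can be used for parallel transport. In \cite{DN1,DN2} they prove anisotropic regularity on the punctured surface, with transverse exponent $-\frac12-$ away from the critical points and separate weighted norms near them. Theorem \ref{t:measure} is global, unweighted and sharp.

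Smooth approximation of the planar axial gauge, for a restricted class of loops, is studied in \cite{Yam}. Chevyrev, Klose and Mohamed \cite{CKM} use a rough path lift of the field to reach the Coulomb gauge. That gauge and the one of \cite{Che} are more regular than the Morse gauge, and Theorem \ref{t:measure}(2) concerns only the latter. We do not treat surfaces with boundary.

Section \ref{s:hol} borrows four ideas. These are the noncommutative sewing argument of \cite{FLM}, the square integrability of winding numbers \cite{BP}, the approximation of $\mathcal C^{1,\alpha}$ curves through thin triangles \cite{CCHS}, and the multiscale selection of bumps that shows that white noise is unbounded on large classes of sets \cite{Dud}.

\subsection{Organization of the article}

Section \ref{s:flow} contains the deterministic estimates. Sections \ref{s:free} and \ref{s:cond} prove Theorem \ref{t:measure}, Section \ref{s:hol} proves Theorem \ref{t:hol}, and Section \ref{s:law} proves the other three theorems. The letters $c,C$ denote positive constants that may change from line to line.

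\section{Preliminaries on gradient flows}\label{s:flow}

\subsection{Length of orbits}

Let $L(z)$ be the length of $\ell_z$.

\begin{lemma}\label{l:dyn}
\begin{enumerate}
\item An orbit has length at most $C\rho$ in any ball of radius $\rho$.
\item For $T\ge0$, one has $\int_\Sigma L(\varphi^T z)\,\upsilon(dz)\le Ce^{-cT}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) It suffices to treat small $\rho$. Let $d$ be the distance to $\operatorname{Crit}(f)$. Since $|V|\asymp d$ and $Vf\asymp d^2$, arc length along an orbit is at most $C\,df/d$. If the centre $z$ of the ball satisfies $d(z)\ge2\rho$, then $d\asymp d(z)$ on the ball, and $f$ oscillates there by at most $C\rho\,d(z)$. Otherwise the ball lies within $3\rho$ of a critical point $a$, where $|f-f(a)|\le Cd^2\le C\rho^2$. The length is then at most $C\int_{|u|\le C\rho^2}|u|^{-1/2}du\le C\rho$.

(2) Near a critical point $a$, take coordinates in which $DV(a)=\operatorname{diag}(\lambda_1,\lambda_2)$ with $\lambda_1\ge\lambda_2$, both nonzero. Put $\mathcal Q(v)=\lambda_1v_1^2+\lambda_2v_2^2$. In a small convex neighbourhood $O_a$, the difference $v$ of two trajectories satisfies $\frac d{dt}\mathcal Q(v)\ge c|\mathcal Q(v)|$.

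If $a$ is a maximum, take for $O_a$ a sublevel set of $-\mathcal Q$. Then $L(\varphi^tz)\le Ce^{-ct}$ on $O_a$. Otherwise $\lambda_1>0$. Two points with the same second coordinate that stay in $O_a$ during $[0,t]$ are then within $Ce^{-ct}$ of each other. By Fubini's theorem, the points that stay in $O_a$ during $[0,t]$ have area at most $Ce^{-ct}$.

Choose $n$ such that every piece of trajectory of duration at least $1$ that is not contained in $\bigcup O_a$ raises $f$ by more than $(\max f-\min f)/n$. Put $T_k=\lambda^{n-k}T/2$ for $0\le k\le n$, with $\lambda>0$ small. For large $T$, every trajectory spends one of the intervals $[T_{k-1},T_k]$ in a single $O_a$. If $a$ is a maximum, then $L(\varphi^Tz)\le Ce^{-cT}$. The Jacobian of $\varphi^{-t}$ is at most $e^{Ct}$, so the remaining starting points have area at most
$$C\sum_{k=1}^ne^{CT_{k-1}-c(T_k-T_{k-1})}.$$
This is exponentially small in $T$ if $\lambda$ is small enough. Finally, $L$ is bounded by (1).
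\end{proof}

\subsection{Flow boxes and the heat kernel}

A \emph{flow box} is a chart $\x=(x,y)$ of $\Sigma^*$ onto a neighbourhood of $Q'=[-2,2]^2$, in which $x$ is constant on orbits and $y$ is an increasing affine function of $f$. We require that separatrices meet it at most along $\{x=0\}$. Every point of $\Sigma^*$ is the centre of such a box. Put $Q=[-1,1]^2$.

Let $\Lambda$ be the set of points $z$ of the basins for which $\ell_z$ meets $Q'$. For $z\in\Lambda$, one has in $Q'$
$$[\ell_z]=\sigma_z\,\delta_0(x-x_z)\mathbf 1_{y\ge y_z}\,dx,\qquad\sigma_z=\pm1 .$$
Here $(x_z,y_z)=z$ if $z\in Q'$, and $y_z=-2$ otherwise.

\begin{lemma}\label{l:nu}
There is $\eta\in(0,\frac12]$ such that $\nu(I):=\upsilon\{z\in\Lambda:x_z\in I\}\le C|I|^{2\eta}$ for every interval $I$.
\end{lemma}

\begin{proof}
These points are of the form $z=\varphi^{-t}(x,2)$ with $x\in I$ and $t\ge0$. Those with $t\le T$ have area at most $C|I|e^{CT}$. The others satisfy $L(\varphi^Tz)\ge c$, so they have area at most $Ce^{-cT}$ by Lemma \ref{l:dyn}. Optimize in $T$.
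\end{proof}

We recall standard consequences of the heat kernel expansion \cite[Ch.~2]{BGV}. The operator $K_\eps$ commutes with $d$. Its kernel is $O(\eps^\infty)$ off the diagonal, together with all derivatives, and is bounded by $C\eps^{-2}(1+\operatorname{dist}/\eps)^{-6}$. Put
$$\theta(u)=\eps^{-1}(1+|u|/\eps)^{-3},\qquad\Theta=\theta(x-x')\theta(y-y').$$
In a chart, on forms of any degree and with respect to Lebesgue measure,
\begin{equation}\label{e:heat}
K_\eps(\x,\x')=\eps^{-2}\mathcal G_\x\Big(\frac{\x'-\x}\eps\Big)\mathrm{Id}+O(\eps\Theta),\qquad(\partial_\x+\partial_{\x'})K_\eps=O(\Theta),
\end{equation}
where $\mathcal G_\x$ is a centred Gaussian probability density depending smoothly on $\x$.

\section{Regularity of the free connection}\label{s:free}

\begin{prop}\label{p:free}
For every measurable $E\subset\Sigma$, the integral $A_E$ converges in $L^2(\P,H^{-1})$, and $\E e^{c\|A_E\|_*^2}\le C$. For $\chi\in\mathcal C^\infty(\Sigma)$, almost surely along $\eps=2^{-j}$,
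\begin{equation}\label{e:exact}
\eps\|K_\eps(\chi A_\Sigma)\|_{L^2}^2\longrightarrow\frac{\dim\gf}{\sqrt{8\pi}}\int_\Sigma\Big(\int_{\ell_z}\chi^2\,ds\Big)\upsilon(dz).
\end{equation}
\end{prop}

\begin{proof}
By Lemma \ref{l:dyn}(1), $K_\eps(\chi[\ell_z])$ has $L^\infty$ norm at most $C/\eps$. Its $L^1$ norm is at most $CL(z)$. Therefore
\begin{equation}\label{e:line}
\eps\|K_\eps(\chi[\ell_z])\|_{L^2}^2\le CL(z).
\end{equation}
So $[\ell_z]$ is bounded in $H^{-1}$ and $A_E$ is well defined. Also $X_\eps=\eps^{1/2}\|K_\eps(\chi A_E)\|_{L^2}$ satisfies $\E X_\eps^2\le C$.

The variable $X_\eps$ is the norm of a Gaussian vector, and we bound its weak variance. Let $\|\psi\|_{L^2}\le1$ and cut $\ell_z$ at time $T$. The first piece contributes at most $C\int_0^T|K_\eps\psi|(\varphi^tz)\,dt$ to $\langle\chi[\ell_z],K_\eps\psi\rangle$. We apply \eqref{e:line} to the second piece. By Lemma \ref{l:dyn}(2),
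$$
\eps\int|\langle\chi[\ell_z],K_\eps\psi\rangle|^2\upsilon(dz)\le C(\eps e^{CT}+e^{-cT}).
$$
For $T$ a small multiple of $|\log\eps|$, this is at most $C\eps^{c}$. Gaussian concentration gives
$$\P(|X_\eps-\E X_\eps|>\lambda)\le2\exp(-c\lambda^2\eps^{-c}).$$
Take $\chi=1$ and sum over dyadic $\eps$. Since $\|K_\eps A_E\|_{L^2}$ is monotone in $\eps$, this gives the Gaussian tail of $\|A_E\|_*$.

The same inequality and the Borel--Cantelli lemma reduce \eqref{e:exact} to the convergence of $\E X_\eps^2$. The left side of \eqref{e:line} is $\eps$ times a double integral over $\ell_z$ of the kernel of $e^{-2\eps^2\Delta}$. Now $\eps\int_{\mathbb R}(8\pi\eps^2)^{-1}e^{-u^2/8\eps^2}du=(8\pi)^{-1/2}$. So it tends to $(8\pi)^{-1/2}\int_{\ell_z}\chi^2ds$, with domination supplied by Lemma \ref{l:dyn}(1). It remains to integrate in $z$, using \eqref{e:line}.
\end{proof}

\section{Definition of the Yang--Mills measure by conditioning}\label{s:cond}

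\begin{lemma}[Abelianization in law]\label{l:ab}
\begin{enumerate}
\item Suppose that the forward flow carries the interior of a level arc $\gamma$ onto that of a level arc $\gamma'$, respecting orientations. Let $R$ be the region swept. Then $k_R=\g_{\gamma'}\g_\gamma^{-1}$ is independent of $(b,\xi|_{\Sigma\setminus R})$ and has density $\tilde p_{\upsilon(R)}$.
\item For any level arc, $\g_\gamma=kj$, where $j$ is the ordered product of the jumps along $\gamma$. The factor $k$ is independent of $b$ and has density $\tilde p_t$, where $t$ is the area of the shadow.
\end{enumerate}
\end{lemma}

\begin{proof}
Parametrize both arcs by the orbits, and let $U,U'$ be the processes defining $\g_\gamma,\g_{\gamma'}$. We have $W_{\gamma'}=W_\gamma+Y$, where $Y$ is a Brownian motion built from $\xi|_R$ with total clock $\upsilon(R)$. The jumps of $U$ and $U'$ agree. So $k=U'U^{-1}$ is continuous, and
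$$dk=k\circ d\widehat Y,\qquad\widehat Y=\int\Ad_U\,dY .$$
The last integral has no It\^o correction because $U$ and $Y$ are independent. Given $(b,\xi|_{\Sigma\setminus R})$, the maps $\Ad_U$ are deterministic isometries. Hence $\widehat Y$ is conditionally a Brownian motion with the clock of $Y$. This proves (1). For (2), argue in the same way with $U$ the pure jump process and $Y=W_\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:measure}]
Let $\mathcal F_r=\sigma(b,\xi|_{\Sigma_r})$. The discs $D^r_m$ are forward invariant, so $A|_{\Sigma_r}$ and $M_r$ are $\mathcal F_r$-measurable. Lemma \ref{l:ab}(1) and the semigroup property give
\begin{equation}\label{e:mart}
\E[M_{r'}\mid\mathcal F_r]=M_r\qquad(r'<r).
\end{equation}

In the basin of each $m$, choose two orbits that are not separatrices. They cut the basin into two sectors $E_m^\pm$ of positive area, and $\partial D_m^r$ into two arcs $\gamma_m^\pm$. Put $E^\pm=\bigcup_mE_m^\pm$. Given $(b,\xi|_{E^+})$, the variables $\g_{\gamma_m^+}$ are known and the $\g_{\gamma_m^-}$ are independent. The shadow of $\gamma_m^-$ is $E_m^-\setminus D_m^r$, up to a null set. By Lemma \ref{l:ab}(2), integrating out $\g_{\gamma_m^-}$ replaces the corresponding factor of $M_r$ by a value of the heat kernel at time
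$$\upsilon(D_m^r)+\upsilon(E_m^-\setminus D_m^r)\ge\upsilon(E_m^-).$$
The same holds with the signs exchanged. Hence
$$\E[M_r\mid b,\xi|_{E^\pm}]\le C\qquad\text{uniformly in }r .$$
Since $\|A\|_*\le\|A_{E^+}\|_*+\|A_{E^-}\|_*+C$, Proposition \ref{p:free} gives, for small $c$,
\begin{equation}\label{e:tail}
\sup_r\E\big[M_re^{c\|A\|_*^2}\big]\le C\sum_\pm\E\,e^{9c\|A_{E^\pm}\|_*^2}<\infty .
\end{equation}

The laws of $A$ under $M_r\P$ thus have constant mass and are tight in $H^{-1}$. By \eqref{e:mart}, every limit point as $r\to0$ satisfies \eqref{e:def}. In dimension two, the smooth forms vanishing near a given finite set are dense in $H^1$. So the restrictions $A|_{\Sigma_r}$ generate the Borel $\sigma$-algebra of $H^{-1}$, and \eqref{e:def} determines the measure. Item (1) passes to the limit, because $\ker\iota_V$ is closed and $\|\cdot\|_*$ is lower semicontinuous.

Each $M_r$ is bounded. We will use repeatedly the following consequence:
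\begin{equation}\label{e:ac}
\text{the law of $A|_{\Sigma_r}$ under $\YM$ has a bounded density with respect to its law under $\P$.}
\end{equation}
Let $\chi\ne0$ be supported in a flow box that meets no separatrix. Then $\chi A=\chi A_\Sigma$, and the limit in \eqref{e:exact} is positive. If $\chi A$ were in $H^{-1/2}$, the spectral theorem would give $\eps\|K_\eps(\chi A)\|^2_{L^2}\to0$. A countable family of such cutoffs and \eqref{e:ac} prove item (2).
\end{proof}

\section{Holonomies along rectifiable paths}\label{s:hol}

The existence and the value of $\lim\Hol_\gamma(K_\eps A)$ depend only on $A$ near $\gamma$. By \eqref{e:ac} and multiplicativity, we may therefore work under $\P$, with $b$ fixed, and with paths in the square $Q$ of one flow box. We write $|\gamma|$ for Euclidean length. The notation $X=\OO(\delta)$ means that $\|X\|_{L^p(\P)}\le C_p\delta$ for all $p<\infty$, uniformly in $\eps$, $b$ and the paths involved. For unitary matrices, we often use the inequality $|\prod u_i-\prod v_i|\le\sum|u_i-v_i|$ in operator norm.

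\subsection{Removing the jump}

In the box, $A=A_\Sigma+\beta\,dS$, where $S=\frac12\operatorname{sgn}x$ and $\beta$ is $\pm\beta_s$ or $0$. Take $\chi\in\mathcal C_c^\infty((-2,2)^2)$ equal to $1$ near $Q$, and put
$$
S_\eps=K_\eps(\chi S),\qquad q_\eps=e^{S_\eps\beta},\qquad B_\eps=\Ad_{q_\eps}K_\eps(\chi A_\Sigma),\qquad U_\eps(\gamma)=\Hol_\gamma(B_\eps).
$$
On $Q$ we have $K_\eps A=K_\eps(\chi A_\Sigma)+\beta\,dS_\eps+O(\eps^\infty)$. Hence, for each realization,
\begin{equation}\label{e:gauge}
\Hol_\gamma(K_\eps A)=q_\eps(\gamma(0))^{-1}\,U_\eps(\gamma)\,q_\eps(\gamma(1))+O(\eps^\infty|\gamma|).
\end{equation}
By \eqref{e:heat}, $S_\eps=S+O(\eps)$ on $Q$ where $|x|\ge\sqrt\eps/2$. This also holds where $x=0$, because $\mathcal G_\x$ is even. So $q_\eps\to q_0=e^{S\beta}$ at every point of $Q$, and it remains to study $U_\eps$.

We have $B_\eps=\int_\Lambda\phi^z\Ad_{q_\eps}\xi(dz)$, where $\phi^z=K_\eps(\chi[\ell_z])=P^zdx+R^zdy$. Integrating \eqref{e:heat} along $\ell_z$, with an integration by parts for the last bound, gives on $Q$
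\begin{equation}\label{e:PR}
\begin{gathered}
|P^z|\le C\theta(x-x_z),\qquad|R^z|\le C\eps\,\theta(x-x_z),\\
|\partial_yP^z|\le C\theta(x-x_z)\big(1+\theta(y-y_z)\big).
\end{gathered}
\end{equation}
In the same way $|\partial_xS_\eps|\le C\theta(x)$ and $|\partial_yS_\eps|\le C\eps\theta(x)\le C$. Since $\int\theta=1$ and $\eps\theta\le1$, Lemma \ref{l:nu} gives
\begin{equation}\label{e:theta}
\Big\|\int_I\theta(x-x_z)\,dx\Big\|_{L^2(\Lambda)}\le C|I|^\eta,\qquad\|\eps\,\theta(x-x_z)\|_{L^2(\Lambda)}\le C\eps^\eta .
\end{equation}

\subsection{Gaussian estimates}

Consider a process $X(t)=\int\Phi_t(z)\xi(dz)$ on an interval, with a bounded kernel of real linear maps $\Phi_t(z):\gf\to M_N(\mathbb C)$. Set
$$
\tn X=\Big\|\int|\Phi_t(z)|\,dt\Big\|_{L^2(dz)},\qquad I_n(X)=\int_{t_1<\dots<t_n}X(t_1)\cdots X(t_n)\,dt .
$$
The solution of $U'=UX$ starting at $1$ has final value $\sum_{n\ge0}I_n(X)$.

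\begin{lemma}\label{l:wick}
One has $\|I_n(X)\|_{L^p}\le(C_p\tn X)^n/\sqrt{n!}$ for all $p<\infty$.
\end{lemma}

\begin{proof}
Take $p=2k$, expand in matrix entries and apply Wick's formula. Each covariance is bounded by $C\int|\Phi_s||\Phi_t|\,d\upsilon$, whose integral in $(s,t)$ is $C\tn X^2$. After this bound, the sum over pairings is symmetric in all $2kn$ times. Its integral over the $2k$ simplices is therefore $(n!)^{-2k}$ times its integral over the cube. Thus
$$\E|I_n|^{2k}\le C^{kn}(2kn-1)!!\,(n!)^{-2k}\,\tn X^{2kn},$$
and $(2kn-1)!!\le(2ke)^{kn}(n!)^k$.
\end{proof}

For a loop $l$ in $Q$, let $w_l$ be its winding number function and put $Z_\eps(l)=\int_lB_\eps$. Let $N_1(x)$ and $N_2(y)$ count the times at which the two coordinates of $l$ take the values $x$ and $y$. By Banach's indicatrix formula, their integrals are the total variations of these coordinates. Moreover
\begin{equation}\label{e:wind}
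|w_l(x,y)|\le\min(N_1(x),N_2(y)),\qquad\text{hence}\quad\|w_l\|_{L^2}\le|l| .
\end{equation}
Define
$$Z_0(l)=-\int_Q\sigma_z\,w_l(z)\Ad_{q_0(z)}\xi(dz).$$
For a vertical segment $c$, put $U_0(c)=1$. For a horizontal one, let $U_0(c)$ be the final value of the solution of $dU=U\circ dW$, where $W=\int\Ad_{q_0}dW_c$.

\begin{lemma}\label{l:box}
There is $\kappa>0$ such that the following holds for $\delta\le2$.
\begin{enumerate}
\item[(a)] If $c$ is a horizontal or vertical segment with $|c|\le\delta$, then $U_\eps(c)=1+\OO(\delta^\eta)$.
\item[(b)] Let $c,c'$ be the two boundary paths between opposite corners of a coordinate rectangle with sides at most $\delta$. Then $U_\eps(c')-U_\eps(c)=Z_\eps(c'c^{-1})+\OO(\delta^{1+\eta})$.
\item[(c)] For every loop, $Z_\eps(l)=\OO(\|w_l\|_{L^2}+\eps^\eta|l|)$ and $Z_\eps(l)\to Z_0(l)$ in every $L^p$. For triangles, $Z_\eps(l)-Z_0(l)=\OO(\eps^\kappa)$.
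\item[(d)] For horizontal and vertical segments, $U_\eps(c)=U_0(c)+\OO(\eps^\kappa)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $X=B_\eps(\dot c)$. By \eqref{e:PR} and \eqref{e:theta}, $\tn X\le C\delta^\eta$ if $c$ is horizontal, and $\tn X\le C\delta\eps^\eta$ if it is vertical. Lemma \ref{l:wick} gives (a) and the vertical case of (d). For vertical $c$ it also gives $U_\eps(c)=1+I_1(X)+\OO(\delta^2)$, with $I_1(X)=\OO(\delta)$.

(b) Let the rectangle be $I\times J$, and let $X$ and $X+Y$ be the processes on its horizontal sides. The last bound of \eqref{e:PR} also holds for $\partial_y(P^z\Ad_{q_\eps})$. For $z\notin Q'$ we have $\theta(y-y_z)\le1$. By \eqref{e:theta} and Young's inequality,
$$
\tn Y\le C\delta^{1+\eta}+C\|\mathbf 1_{I\times J}*(\theta\otimes\theta)\|_{L^2}\le C\delta .
$$
By Lemma \ref{l:wick}, the $L^p$-valued entire function $\lambda\mapsto\sum_{n\ge2}I_n(X+\lambda Y)$ is $\OO(\delta^{2\eta})$ on the disc $|\lambda|\le2\delta^{\eta-1}$. By the Schwarz lemma, its values at $0$ and $1$ differ by $\OO(\delta^{1+\eta})$. So the two horizontal holonomies differ by $I_1(Y)+\OO(\delta^{1+\eta})$. Multiplying by the expansions of the vertical holonomies and using (a) gives (b).

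(c) Green's formula gives $Z_\eps(l)=\int w_l\,dB_\eps$. The kernel of $dB_\eps$ is
$$\Ad_{q_\eps}\big(d\phi^z+dS_\eps\wedge\phi^z\,\operatorname{ad}_\beta\big).$$
The second term is bounded by $C\eps\,\theta(x)\theta(x-x_z)$. By \eqref{e:theta} and \eqref{e:wind}, its contribution is $\OO(\eps^\eta\int N_2(y)\theta(x)\,dx\,dy)=\OO(\eps^\eta|l|)$.

Since $K_\eps$ commutes with $d$, we have $d\phi^z=-\sigma_z\chi(z)K_\eps(\x,z)\,dx\wedge dy+O(\eps^\infty)$ on $Q$. By \eqref{e:heat}, the kernel $K_\eps(\x,z)$ is an approximate identity bounded by $C\Theta$. Its integral against $w_l\Ad_{q_\eps}$ thus has $L^2(dz)$ norm at most $C\|w_l\|_{L^2}$, and converges in $L^2$ to $w_l\Ad_{q_0}$. For a triangle the error is bounded, and it is $O(\eps)$ at distance more than $\sqrt\eps$ from $l\cup\{x=0\}$. Its $L^2$ norm is then $O(\eps^{1/4})$.

(d) Let $c=I\times\{y\}$, oriented by increasing $x$, and let $\Phi_x(z)=P^z\Ad_{q_\eps}$ be the kernel of $X$. Call $z$ exceptional if $|y_z-y|\le\sqrt\eps$ or if $x_z$ is within $\sqrt\eps$ of $\partial I\cup\{0\}$. These points have area $O(\eps^\eta)$, and $\int|\Phi_x(z)|dx\le C$ for all $z$. For the other $z$, \eqref{e:heat} shows that, up to $O(\eps)$ in $L^1(I)$,
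$$
\Phi_x(z)=\sigma_z\mathbf 1_{x_z\in I,\ y_z<y}\,\rho_z(x)\Ad_{q_0(x_z,y)},
$$
where $\rho_z$ is a probability density supported within $\sqrt\eps/2$ of $x_z$. Consequently $\tn X^2\le C(\nu(I)+\eps^\eta)$, and $I_1(X)=\int dW+\OO(\eps^{\eta/2})$.

The term $I_2(X)$ is a double Wiener integral plus its mean. Discard also the pairs with $|x_z-x_{z'}|\le\sqrt\eps$, which have measure $O(\eps^\eta)$. For the remaining pairs, $\int_{x<x'}\rho_z(x)\rho_{z'}(x')=\mathbf 1_{x_z<x_{z'}}$, which gives the kernel of the It\^o integral $\int W\,dW$. The mean gives the Stratonovich correction, because $\int_{x<x'}\rho_z(x)\rho_z(x')=\frac12$. All $L^p$ norms are equivalent on the second chaos, so $I_2(X)=\int W\circ dW+\OO(\eps^{\eta/2})$.

Now cut $I$ into $n\le\eps^{-\eta}$ intervals of equal $\nu$-measure, and apply these estimates to each of them. By Lemma \ref{l:wick} and the stochastic Taylor formula, on each interval both $U_\eps$ and $U_0$ equal their expansions to second order up to $\OO(n^{-3/2})$. Therefore $U_\eps(c)-U_0(c)=\OO(n\eps^{\eta/2}+n^{-1/2})$. Take $n\asymp\eps^{-\eta/3}$. All the claims hold with $\kappa=\eta/6$.
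\end{proof}

\subsection{Sewing}

Let $\gamma^\llcorner$ be the path with the endpoints of $\gamma$ that moves first horizontally and then vertically. For $\eps\ge0$, put
$$
z_\eps(\gamma)=Z_\eps\big(\gamma(\gamma^\llcorner)^{-1}\big),\qquad\Xi_\eps(\gamma)=e^{z_\eps(\gamma)}\,U_\eps(\gamma^\llcorner)\in G .
$$

\begin{prop}\label{p:sew}
For every path in $Q$, $U_\eps(\gamma)$ converges in every $L^p$ to a limit $U_0(\gamma)$. For all $\eps\ge0$,
\begin{equation}\label{e:sew}
U_\eps(\gamma)=\Xi_\eps(\gamma)+\OO(|\gamma|^{1+\eta}).
\end{equation}
There is $\kappa'>0$ such that $U_\eps(c)-U_0(c)=\OO(\eps^{\kappa'})$ for all straight segments $c$.
\end{prop}

\begin{proof}
Let $\eps>0$ and drop it from the notation. As \eqref{e:sew} is trivial for long paths, let $\gamma=\gamma_1\gamma_2$ have length $\delta\le1$. By \eqref{e:wind} and Lemma \ref{l:box}(c), the variables $z(\gamma)$ and $z(\gamma_i)$ are $\OO(\delta)$. With Lemma \ref{l:box}(a), we get
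$$
\Xi(\gamma_1)\Xi(\gamma_2)-\Xi(\gamma)=U(\gamma_1^\llcorner\gamma_2^\llcorner)-U(\gamma^\llcorner)+z(\gamma_1)+z(\gamma_2)-z(\gamma)+\OO(\delta^{1+\eta}).
$$
Up to backtracking, $\gamma_1^\llcorner\gamma_2^\llcorner=\alpha c'\omega$ and $\gamma^\llcorner=\alpha c\,\omega$. Here $\alpha$ is horizontal, $\omega$ is vertical, and $c,c'$ are as in Lemma \ref{l:box}(b). So the difference of the two holonomies is $Z(c'c^{-1})+\OO(\delta^{1+\eta})$. Additivity of line integrals gives $z(\gamma)=z(\gamma_1)+z(\gamma_2)+Z(c'c^{-1})$. Hence
$$\Xi(\gamma_1)\Xi(\gamma_2)=\Xi(\gamma)+\OO(\delta^{1+\eta}).$$

Let $\Pi_k$ be the product of $\Xi$ over the subdivision of $\gamma$ into $2^k$ pieces of equal length. Then $\Pi_{k+1}-\Pi_k=\OO(2^{-k\eta}\delta^{1+\eta})$. For a fixed realization $B_\eps$ is smooth, so $\Xi$ and $U$ differ on each piece by $O(4^{-k})$. Thus $\Pi_k\to U_\eps(\gamma)$, and summing over $k$ proves \eqref{e:sew} for $\eps>0$.

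For any path cut into $n$ pieces $\gamma_i$ of equal length, it follows that
$$U_\eps(\gamma)=\Xi_\eps(\gamma_1)\cdots\Xi_\eps(\gamma_n)+\OO(|\gamma|^{1+\eta}n^{-\eta}).$$
Each factor converges as $\eps\to0$, by Lemma \ref{l:box}(c,d). So $U_\eps(\gamma)$ is Cauchy, and \eqref{e:sew} passes to the limit. For a segment we obtain $U_\eps(c)-U_0(c)=\OO(n\eps^\kappa+n^{-\eta})$, and we optimize in $n$.
\end{proof}

With \eqref{e:gauge}, this proves the convergence in Theorem \ref{t:hol}(1), and
\begin{equation}\label{e:limit}
\bHol(\gamma)=q_0(\gamma(0))^{-1}\,U_0(\gamma)\,q_0(\gamma(1)).
\end{equation}
This equals $1$ on vertical segments. On a horizontal segment crossing $\{x=0\}$ from left to right, with halves $c_-$ and $c_+$, it equals $\g_{c_-}e^\beta\g_{c_+}=\g_c$. The proof of Theorem \ref{t:hol}(1) is complete.

We also need continuity in the path. Cut a path $\gamma$ in $\Sigma^*$ into pieces, each lying in the interior of the square $Q$ of a flow box. Say that $\gamma_n\to\gamma$ \emph{strictly} if the endpoints are fixed, the convergence is uniform, and on each piece the total variation of each coordinate converges to that of $\gamma$.

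\begin{prop}\label{p:cont}
If $\gamma_n\to\gamma$ strictly, then $\bHol(\gamma_n)\to\bHol(\gamma)$ in measure.
\end{prop}

\begin{proof}
At the junction of two pieces, \eqref{e:limit} produces a factor $q_0(q_0')^{-1}$ from the two boxes. This function is constant near the junction. Indeed, $q_0$ and $q_0'$ are locally constant off the unstable separatrices, and they coincide near a point of one. So it suffices to prove that $U_0(\gamma_n)\to U_0(\gamma)$ in one box, with moving endpoints.

By lower semicontinuity, the variations converge on every subinterval. Subdividing and using \eqref{e:sew}, we are reduced to proving that $\Xi_0(\gamma_n)\to\Xi_0(\gamma)$. By Lemma \ref{l:box}, $U_0(\gamma^\llcorner)$ is continuous in the endpoints. It remains to show that $w_{l_n}\to w_l$ in $L^2$, where $l_n=\gamma_n(\gamma_n^\llcorner)^{-1}$ and $l=\gamma(\gamma^\llcorner)^{-1}$.

Uniform convergence gives $w_{l_n}\to w_l$ and $\liminf N_i^n\ge N_i$ almost everywhere. Since $\int N_i^n\to\int N_i$, we get $N_i^n\to N_i$ in $L^1$. The functions $w_{l_n}^2\le N_1^n(x)N_2^n(y)$ are therefore uniformly integrable, and Vitali's theorem applies.
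\end{proof}

\subsection{Proof of Theorem \ref{t:hol}(2)}

Let $\triangle$ be a triangle with area $|\triangle|$ and diameter $\delta$. By \eqref{e:sew} and Lemma \ref{l:box}(c),
$$U_\eps(\partial\triangle)=1+\OO(|\triangle|^{1/2}+\eps^\eta\delta+\delta^{1+\eta}).$$
Fix $\tau>0$. We claim that almost surely, for all small $\eps$, all $\eps'\in[\eps/2,\eps]$, and all segments and triangles in $Q$,
\begin{align}
|U_\eps(c)-U_{\eps'}(c)|&\le\eps^{\kappa'/2},\label{e:net1}\\
|U_\eps(\partial\triangle)-1|&\le\eps^{-\tau}\big(|\triangle|^{1/2}+\eps^\eta\delta+\delta^{1+\eta}+\eps^{10}\big).\label{e:net2}
\end{align}
The left sides are Lipschitz in the vertices and in $\eps,\eps'$, with constant $C\eps^{-C}\|A_\Sigma\|_{H^{-1}}$. In each dyadic range of $\eps$, it thus suffices to prove the bounds, with a spare constant factor, on a deterministic net of at most $\eps^{-C}$ points. Markov's inequality with large $p$ and the Borel--Cantelli lemma do this. We intersect these events over a sequence $\tau\to0$.

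Let $\gamma:[0,1]\to Q$ be $\mathcal C^{1,\alpha}$, where we may assume that $\alpha\le2\eta$. Constants now depend on $\gamma$ and on the realization. Let $\gamma^k$ be the polygon through the points $\gamma(i2^{-k})$. Passing from $\gamma^k$ to $\gamma^{k+1}$ inserts $2^k$ triangles of diameter $O(2^{-k})$ and area $O(2^{-k(2+\alpha)})$. We use \eqref{e:net2} while $2^k\le\eps^{-5}$. The curvature of $B_\eps$ is $O(\eps^{-4})$, so all later generations together contribute $O(\eps)$. Hence
$$
|U_\eps(\gamma)-U_\eps(\gamma^k)|\le C\eps^{-\tau}\big(2^{-k\alpha/2}+\eps^\eta|\log\eps|\big).
$$
Take $2^k\asymp\eps^{-\kappa'/4}$ and $\tau<\min(\alpha\kappa'/8,\eta)$, and apply \eqref{e:net1} to the sides of $\gamma^k$. This gives $|U_\eps(\gamma)-U_{\eps'}(\gamma)|\le C\eps^c$ for $\eps'\in[\eps/2,\eps]$, so $U_\eps(\gamma)$ converges. We conclude with \eqref{e:gauge} and a countable cover of $\Sigma^*$ by flow boxes. \qed

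\subsection{Proof of Theorem \ref{t:hol}(3)}

Take a box that meets no separatrix. For $u$ in the open unit ball of $\mathcal C^1([0,1])$, put $\gamma_u(x)=(x,u(x))$. Fix a unit vector $\mathfrak e\in\gf$, a number $t_0>0$ with $e^{t_0\mathfrak e}\ne1$, and a nonzero $\psi\ge0$ in $\mathcal C_c^\infty((0,1))$.

Let $u$ be smooth and $a>0$ small. For $J\subset\{0,\dots,n-1\}$, put $u_J=u+\frac an\sum_{i\in J}\psi(n\,\cdot-i)$, so that $\|u_J-u\|_{\mathcal C^1}\le Ca$. Let $l_i$ be the loop that follows the $i$-th bump and returns along $\gamma_u$. Put $v_i=U_0(\gamma_u|_{[0,i/n]})$ and $X_i=\Ad_{v_i}Z_0(l_i)$. By \eqref{e:sew},
$$
\max_J\Big|U_0(\gamma_{u_J})U_0(\gamma_u)^{-1}-\prod_{i\in J}e^{X_i}\Big|=\OO(n^{-\eta}).
$$
The variable $v_i$ depends only on the noise in $\{x_z\le i/n\}$. So the $X_i$ are independent isotropic Gaussian vectors. Their variances are the areas of the bumps, which are comparable to $a/n^2$. Choose $J=\{i:\langle X_i,\mathfrak e\rangle>0\}$. By the law of large numbers, the partial sums of the selected $X_i$ converge uniformly in probability to a path in $\mathbb R\mathfrak e$, and their total variation is bounded in probability. The product therefore tends to $e^{t\mathfrak e}$, where $t=c_u\sqrt a$ and $c_u\asymp1$.

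Repeat this step $k$ times with $t=t_0/k$. Only finitely many functions can occur at each step, so $n$ can be chosen large enough for all of them. With probability as close to $1$ as we wish, we obtain a smooth $u'$ such that $\|u'-u\|_{\mathcal C^1}\le Ct_0^2/k$ and $U_0(\gamma_{u'})U_0(\gamma_u)^{-1}$ is as close to $e^{t_0\mathfrak e}$ as we wish.

Apply this to a countable dense set of smooth $u$, and use item (2). Almost surely, $\lim_\eps U_\eps(\gamma_u)$ oscillates by at least $\frac12|e^{t_0\mathfrak e}-1|$ over the smooth functions of every nonempty open subset of the ball. If the limit existed on the whole ball, it would be a pointwise limit of continuous functions. By Baire's theorem it would have a point of continuity, which is impossible. \qed

\section{The law of the random holonomies}\label{s:law}

\subsection{Grids}

A \emph{staircase} is a finite concatenation of level arcs and arcs of orbits, all with generic endpoints. Given finitely many staircase loops at $o$, we build a graph $\Gamma$ containing them.

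Take $r$ small, so that in particular the loops lie in $\Sigma_r$. Choose finitely many regular levels, including those of all corners of the loops. For each critical value $c$, include $c\pm r$ and no level in between. Choose finitely many orbits other than separatrices, including those through the corners. Take enough of them to cut each circle of each chosen level into at least two arcs, each of which meets the separatrices in at most one point. The graph consists of these \emph{horizontal} arcs and of the \emph{vertical} pieces of the chosen orbits, from their minimum up to the circle $\partial D_m^r$ that they reach.

The faces are triangles at the minima, rectangles swept by the flow, one octagon around each saddle, and the discs $D_m^r$. Call the first three kinds \emph{lower} faces. Put $\g_e=1$ on vertical edges, let $u_e\in G$ be the projection of $\g_e$, and let $\g_{\partial F}\in\widetilde G$ be the product around $F$.

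\begin{prop}\label{p:grid}
Under $\P$, the horizontal variables $u_e$ and the variables $\g_{\partial F}$ of the lower faces have joint density
$$\prod_{F\text{ lower}}\tilde p_{\upsilon(F)}(\g_{\partial F})$$
with respect to Haar measure in the $u_e$ and counting measure on the lifts of the $u_{\partial F}$.
\end{prop}

\begin{proof}
We add the slabs between consecutive levels one at a time. Condition on the \emph{past}, which consists of the noise below the slab and the $b_a$ of the saddles below it. The upper edges of a face are functions of the past, of the noise in that face and, for an octagon, of its own $b_a$. So the faces of the slab are conditionally independent, and we treat them separately.

A triangle or a rectangle has one upper edge. By Lemma \ref{l:ab}, $\g_{\partial F}$ has conditional density $\tilde p_{\upsilon(F)}$, which gives the required factor.

Let $F$ be the octagon of a saddle $a$. The separatrices of $a$ cut its two lower and two upper edges into halves. In each of the four quadrants at $a$, the flow carries a lower half $\alpha_i$ onto an upper half $\alpha_i'$. With suitable labels and orientations, and omitting vertical edges,
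$$
e_1=\alpha_1\alpha_2,\quad e_2=\alpha_3\alpha_4,\quad e_1'=\alpha_1'\alpha_4',\quad e_2'=\alpha_3'\alpha_2',\qquad\partial F=e_1(e_2')^{-1}e_2(e_1')^{-1}.
$$
Let $j_1,j_2,j_1',j_2'$ be the jumps on these edges. The first two belong to the past. We may assume that $j_1'$ projects to $b_a^{\pm1}$, and then $j_2'=j_2(j_1')^{-1}j_1$ by construction. Hence
$$
\g_{e_1'}=\g_{\alpha_1'}\,j_1'\,\g_{\alpha_4'},\qquad\g_{e_2'}=\g_{\alpha_3'}\,j_2\,\g_{\alpha_4'}\ \g_{e_1'}^{-1}\ \g_{\alpha_1'}\,j_1\,\g_{\alpha_2'} .
$$
By Lemma \ref{l:ab}, $\g_{\alpha_i'}=k_i\g_{\alpha_i}$, where the $k_i$ are independent of each other, of $b_a$ and of the past. Their densities are heat kernels whose times add up to $\upsilon(F)$.

The first identity shows that $u_{e_1'}$ is Haar distributed and independent of the $k_i$ and of the past. Condition on it as well. In the second identity, move the four $k_i$ to the left. This conjugates them by known elements, since conjugation in $\widetilde G$ depends only on the projection to $G$. We get $\g_{e_2'}=k\,\g_{e_2}\g_{e_1'}^{-1}\g_{e_1}$, where $k$ has conditional density $\tilde p_{\upsilon(F)}$. As $\g_{\partial F}$ is conjugate to $k^{-1}$ by a known element, this is again the required factor.
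\end{proof}

Sum over the lifts and multiply by $M_r$, which supplies the factors of the discs $D^r_m$. Under $M_r\P$, the horizontal variables then have density $\prod_Fp_{\upsilon(F)}(u_{\partial F})$, with $u_e=1$ on vertical edges. The vertical edges form a forest. In $\DS_\Gamma$ they can be set to $1$ by a gauge transformation that is trivial at $o$, and this does not change the loops based at $o$. By \eqref{e:def} and Theorem \ref{t:hol}(1), we conclude that
\begin{equation}\label{e:stair}
\text{on staircase loops based at $o$, the law of $\bHol$ under $\YM$ is that of $\Y$.}
\end{equation}

\subsection{Proof of Theorem \ref{t:DS}}

We enlarge the class of loops in \eqref{e:stair} three times. Each step applies to any finite family of loops.

\emph{Polygons.} Consider loops made of straight segments in flow boxes, with generic vertices. A segment $c$ that is neither horizontal nor vertical has only finitely many nongeneric points. Subdivide it finely at generic points, and replace each piece $\gamma$ by $\gamma^\llcorner$. The resulting staircases $c_n$ converge strictly to $c$. So $\bHol(c_n)\to\bHol(c)$ by Proposition \ref{p:cont}.

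These staircases do not converge in length, so we argue separately for $\Y$. Let $D$ be a piecewise smooth disc with $\upsilon(D)\le\upsilon(\Sigma)/2$. Complete $\partial D$ into a graph with two faces. Then \eqref{e:DS} shows that $\Y(\partial D)$ has density at most $Cp_{\upsilon(D)}$. All the $c_n$ lie on one side of $c$. Choose a path $c'$ of two segments on the other side, close to $c$ and with the same endpoints. For large $n$, the loops $c(c')^{-1}$ and $c_n(c')^{-1}$ bound discs whose area is as small as we wish. Hence $\Y(c_n)\to\Y(c)$, and \eqref{e:stair} extends to polygons.

\emph{Loops in $\Sigma^*$.} Cut such a loop into pieces lying in flow boxes. Take fine inscribed polygons, and move their vertices slightly to make them generic. These polygons converge in $W^{1,1}$ in each chart, hence both strictly and in length. Proposition \ref{p:cont} and (L1) extend \eqref{e:stair} to all loops in $\Sigma^*$.

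\emph{All loops.} Every loop $l$ at $o$ is a limit in length of loops $l_n$ in $\Sigma^*$, obtained from geodesic polygons by small detours. The pair $(\bHol(l_n),\bHol(l_k))$ has the law of $(\Y(l_n),\Y(l_k))$. So $\bHol(l_n)$ is Cauchy in measure, and its limit does not depend on the sequence. The extended process has the finite dimensional laws of $\Y$, and therefore also its continuity.

The formula for graphs now follows from (L1), since inserting the paths $\sigma_v$ is a gauge transformation of the edge variables. \qed

\subsection{Proof of Theorem \ref{t:bundle}}

Orient all faces as $\Sigma$, and put
$$
M_r^\zeta=\sum_{\prod_m\zeta_m=\zeta}\ \prod_m\tilde p_{\upsilon(D_m^r)}\big(\g_{\partial D^r_m}\zeta_m\big).
$$
By Lemma \ref{l:ab}, these are nonnegative martingales, and their sum is $M_r$. By \eqref{e:tail}, the construction of Section \ref{s:cond} applies to each of them. It gives measures $\YM^\zeta$, whose sum is $\YM$ by uniqueness.

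On a grid, choose lifts $\hat u_e$. Define $\zeta_F$ by $\g_{\partial F}=\hat u_{\partial F}\zeta_F$ for lower faces, and by $\g_{\partial F}\zeta_m=\hat u_{\partial F}\zeta_F$ for $F=D_m^r$. Each $\g_e\hat u_e^{-1}$ is central, and each edge is traversed once in each direction by the face boundaries. So $\prod_F\zeta_F=\prod_m\zeta_m$. Proposition \ref{p:grid} then shows that the density of $u$ under $M_r^\zeta\P$ is \eqref{e:DSz}. By the semigroup property, erasing the edges that end at the minima preserves this formula, and it leaves a graph with smooth edges.

Thus \eqref{e:stair} holds for $\YM^\zeta$ and $\Y^\zeta$. We have $\YM^\zeta\le\YM$, and \eqref{e:DSz} is bounded by the density in \eqref{e:DS}. The three approximation steps above therefore apply, with (L2) in place of (L1). \qed

\subsection{Proof of Theorem \ref{t:change}}

Fix a flow box and work first under $\P$. Let $\gamma$ be a horizontal segment with generic endpoints. The backward orbits of these endpoints and of $o$ all tend to the unique minimum. Close $\gamma$ into a loop at $o$, using these orbits and two arcs of the level $\min f+\rho$. The shadows of the two arcs shrink as $\rho\to0$, so the holonomy of this loop tends to $\g_\gamma$. All the loops used lie in a fixed $\Sigma_r$.

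Short segments across separatrices recover, in the limit, each $b_a$, and hence each $\beta_s$. If $\gamma$ crosses no separatrix, then $\sum_i\log\g_{\gamma_i}\to W_\gamma(1)$ in probability along fine subdivisions. Finally, by stochastic Fubini, in the box
$$
A_\Sigma=\partial_xW\,dx,\qquad W(x,y)=\int_\Lambda\sigma_z\mathbf 1_{x_z\le x,\ y_z\le y}\,\xi(dz).
$$
The field $W$ is continuous in $L^2(\P)$, and its horizontal increments are the $W_\gamma(1)$. So, for $\psi$ supported in $Q$, the pairing $\langle A,\psi\rangle$ is almost surely a Borel function of countably many holonomies of loops in some $\Sigma_r$. By \eqref{e:ac}, the same is true under $\YM$. Such $\psi$ span a dense subspace of $H^1$ as the box varies, which proves the first claim.

Take $o$ generic for both flows. Let $\mathcal L$ be a countable family of loops at $o$ that is dense for convergence in length. By the first claim and Theorem \ref{t:DS}, the maps $A\mapsto(\bHol(l))_{l\in\mathcal L}$ and $A'\mapsto(\bHol'(l))_{l\in\mathcal L}$ are isomorphisms, modulo null sets, onto the same measure on $G^{\mathcal L}$. Compose the first with the inverse of the second to get $\mathcal T$. By continuity, $\bHol'(l)\circ\mathcal T=\bHol(l)$ for every loop at $o$. Choose paths $\omega_z$ from $o$ to $z$ that avoid both critical sets, and put
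$$q(z)=\big(\bHol'(\omega_z)\circ\mathcal T\big)^{-1}\bHol(\omega_z).$$
The identity for the loop $\omega_{\gamma(0)}\,\gamma\,\omega_{\gamma(1)}^{-1}$ is the stated formula. \qed

\end{document}
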